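\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\SH}{SH}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
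\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ex}{Ex}

\title{$\A^1$-Lefschetz Numbers of Symmetric Powers and Permutation Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a proper endomorphism of a quasi-projective variety $X$ over a field of characteristic not two. We write the generating series of the $\A^1$-Lefschetz numbers of the maps $\Sym^nf$ as an Euler product in the power structure of Pajwani-Pál. The exponents are quadratic counts of periodic orbits, which we compute in several situations. The variety may be singular, and the characteristic may divide $n!$.

Taking $f$ to be the identity gives the conjectured formula for the $\A^1$-Euler characteristic of $\Sym^nX$ for all $n$. We also find that the $\A^1$-Euler characteristic of $X$ determines that of $X^n/G$ for every subgroup $G\subset S_n$.
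\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $k$ be a field of characteristic not two. The compactly supported $\A^1$-Euler characteristic $\chi_c(X)\in\GW(k)$ of a variety $X$ is the trace of the identity of a motivic spectrum. Every proper endomorphism $f$ of $X$ acts on this spectrum. The trace of that action is the \emph{$\A^1$-Lefschetz number} $L(f)$, studied for smooth, proper $X$ by Hoyois \cite{Hoy14}.

Pajwani-Pál \cite{PP} define operations $a_n$ on $\GW(k)$, written $(1-t)^{-x}=\sum_na_n(x)t^n$, for which one expects
\[
  \chi_c(\Sym^nX)=a_n(\chi_c(X)).
\]
Bröring \cite{Bro} proves this for $n=2,3$, for all varieties in characteristic zero and for smooth, projective varieties in characteristic $p>n$. Pál \cite{Pal} proves it for all $n$ when $k$ contains $\overline{\mathbb Q}$.

The topological model for this identity is Macdonald's formula \cite{Mac}. It is the case $f=\id$ of a formula of Dold \cite{Dol}, which computes the Lefschetz numbers of the symmetric powers of any self-map from its periodic orbits. In this paper we prove the quadratic refinement of Dold's formula.

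\subsection*{The $\A^1$-Lefschetz Numbers of Symmetric Powers}
\addcontentsline{toc}{subsection}{The $\A^1$-Lefschetz Numbers of Symmetric Powers}

In topology the numbers $L(f^j)$ determine the numbers $L(\Sym^nf)$. In $\GW(k)$ this already fails for $n=2$, see Example~\ref{ex:iterates}. What is missing is the action of $f$ on its own periodic points. For $m$ a power of two, the \emph{Fuller map}
\[
  X^m\to X^m,\qquad (x_1,\dots,x_m)\mapsto (f(x_m),f(x_1),\dots,f(x_{m-1}))
\]
commutes with the cyclic group $C_m$, and its fixed points are those of $f^m$. We attach to it a Lefschetz number $\Theta_m(f)$ in the Grothendieck-Witt ring of $C_m$-equivariant forms, localised at $2$. Let $\Lambda_m(f)$ be the invariant part of $\Theta_m(f)$, so that $\Lambda_1(f)=L(f)$, and put $\Lambda_{1/2}=0$. For $m$ a power of two and $r$ odd, set
\[
  d_{mr}(f)=\frac{\qf{m}}{r}\sum_{s\mid r}\mu(r/s)\bigl(\Lambda_m(f^s)-\Lambda_{m/2}(f^s)\bigr),
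\]
where $\mu$ is the Möbius function. This is our quadratic count of the orbits of length $mr$.

\begin{theorem*}[see Theorem \ref{thm:main}]
Let $f$ be a proper endomorphism of a quasi-projective variety over $k$. Then
\[
  \sum_{n\ge0}L(\Sym^nf)\,t^n=\prod_{\ell\ge1}(1-t^\ell)^{-d_\ell(f)}.
\]
\end{theorem*}

For odd $\ell$, the exponent $d_\ell(f)$ is given by the Lefschetz numbers of iterates of $f$. The other exponents are obtained by Möbius inversion from the $d_m(f^s)$ with $m$ a power of two, for which we have the following formulae.

\begin{theorem*}[see Theorems \ref{thm:local} and \ref{thm:iterates}]
Let $m\ge2$ be a power of two.
\begin{enumerate}
\item If $X$ is smooth and projective and $F=\Fix(f^m)$ is étale, then $\Theta_m(f)$ is the form $(a,b)\mapsto\Tr_{F/k}(\det(1-df^m)\,ab)$ on $\OO(F)$.
\item Let $X$ be arbitrary. Suppose that $f$ is an automorphism of odd order, or that $f=g^2$ and $-1$ is a square in $k$, or that $f=g^{p+1}$ and $k$ has characteristic $p$, where $g$ is a proper endomorphism. Then, with $D_m=L(f^m)-L(f^{m/2})$,
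\[
  d_m(f)=\qf{m}D_m-\frac{m-1}{2m}\rank(D_m)\cdot H.
\]
\end{enumerate}
\end{theorem*}

If $k$ contains the $m$-th roots of unity, Proposition~\ref{prop:kummer} computes $d_m(f)$ from non-equivariant Lefschetz numbers for every $X$ and $f$. The product formula itself is deduced from a statement about all permutation groups.

\begin{theorem*}[see Theorem \ref{thm:comparison}]
For a subgroup $G\subset S_n$, the Lefschetz number of $f$ on $X^n/G$ depends only on the classes $\Theta_m(f^r)$ with $m$ a power of two, $r$ odd and $mr\le n$.
\end{theorem*}

This allows us to replace $X$ by finite étale schemes. The proof does not resolve the singularities of $X^n/G$. It rests on a Lefschetz formula for free quotients, Theorem~\ref{thm:quotient}, in which only a Sylow $2$-subgroup acts equivariantly. Wild ramification therefore causes no difficulty.

\subsection*{Application: The Power-Structure Prediction}
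\addcontentsline{toc}{subsection}{Application: The Power-Structure Prediction}

\begin{theorem*}[see Theorem \ref{thm:identity}]
For every quasi-projective variety $X$ over $k$ and every $n\ge0$, we have $\chi_c(\Sym^nX)=a_n(\chi_c(X))$. For every $G\subset S_n$, the class $\chi_c(X^n/G)$ depends only on $G$ and $\chi_c(X)$.
\end{theorem*}

\subsection*{Related Work}
\addcontentsline{toc}{subsection}{Related Work}

The closest earlier results are those of Bröring and Pál quoted above. The formula for $\chi_c(\Sym^nX)$ is also known in dimension zero \cite{PP}, for étale linear varieties \cite{PRV}, for curves \cite{BV}, and over Pythagorean fields \cite{BM}. Of these results we use only the zero-dimensional one. The series of the numbers $L(f^j)$ is studied by Bilu, Ho, Srinivasan, Vogt, and Wickelgren \cite{BHSVW}.

Equivariant forms and their invariants are applied to Euler characteristics in \cite{PPYZ} and \cite{Bro}. The use of the equivariant trace of the Fuller map is taken from topology, see Malkiewich-Ponto \cite{MP} and the references there. The refined trace in Section~\ref{sec:quotients} is that of Dold-Puppe \cite{DP}, and our quotient formula is modelled on the classical averaging formula for Lefschetz numbers. Our main tools are the motivic Adams isomorphism and tom Dieck splitting of Gepner-Heller \cite{GH}, and the norms of Bachmann-Hoyois \cite{BH} and Bachmann \cite{Bac}.

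\subsection*{Notation and Conventions}
\addcontentsline{toc}{subsection}{Notation and Conventions}

Passing to the perfect closure changes neither $\GW(k)$ nor Lefschetz numbers, so we take $k$ to be perfect. A \emph{variety} is a quasi-projective $k$-scheme. The letters $P$ and $Q$ denote finite $2$-groups. We write $H=\qf1+\qf{-1}$, and $H(V)$ for the hyperbolic form on a representation $V$.

Put $R=\GW(k)\otimes\Z_{(2)}$ and $R^P=\GW^P(k)\otimes\Z_{(2)}$, where $\GW^P(k)$ is the Grothendieck ring of non-degenerate $P$-invariant symmetric bilinear forms. Since $\GW(k)$ has no odd torsion, it embeds in $R$, as does $\GW(k)[1/p]$ for odd $p$. For $\beta\in R^P$ and $Q\subset P$, we write $\beta^Q\in R$ for the restriction of $\beta$ to the $Q$-invariants. The trace form of a finite étale scheme $Z$ is $\chi(Z)\in R$, or $\chi_P(Z)\in R^P$ if $P$ acts on $Z$.

We write $\SH^P(Y)$ for the equivariant stable motivic homotopy category of \cite{Hoy17}, \emph{localised at $2$}. It depends only on the stack $[Y/P]$. Restriction along a group homomorphism is symmetric monoidal and commutes with the functors $h^*$, $h_\#$ and $h_!$, see \cite{KR}. Restriction along a surjection is denoted by $\Inf$. We put $\pi_0^PE=\Hom(1,E)$ and omit $P$ when it is trivial.

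\section{The $\A^1$-Lefschetz Number}

For a $P$-variety $p\colon Y\to\Spec k$, put $C(Y)=p_!1\in\SH^P(k)$. If $Y$ is smooth, put $M(Y)=p_\#1$. We call $Y$ \emph{dualisable} if $C(Y)$ is strongly dualisable. Let $A^P=\End_{\SH^P(k)}(1)$. For trivial $P$, this ring is $R$ by Morel's theorem, and every variety is dualisable \cite[Theorem~3.2.1]{EK}.

\begin{definition}
A \emph{partial endomorphism} of a $P$-variety $Y$ is a proper equivariant map $g\colon Y_0\to Y$ from an invariant open subset $Y_0\subset Y$. It induces $g^*\colon C(Y)\to C(Y_0)\to C(Y)$. If $Y$ is dualisable, we write $\tr_P(g)$ or $\tr_P(g|Y)$ for the trace of $g^*$ in $A^P$. For trivial $P$, this is the \emph{$\A^1$-Lefschetz number} $L(g)\in R$.
\end{definition}

For a finite étale map $q$ we have $q_\#\simeq q_*\simeq q_!$. This gives maps $q^*$ and $q_*$ on $C(-)$ and a transfer $q^!$ on $M(-)$. For a finite étale $P$-scheme $S$, it gives a map $\Tr_S\colon\End(1_S)\to A^P$, which is the induction $\Ind_Q^P$ when $S=P/Q$. Put $[S]=\Tr_S(1)$. For trivial $P$, we have $[S]=\chi(S)$ by \cite[Theorem~1.9]{Hoy14}.

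\begin{lemma}\label{lem:formal}
Dualisable varieties are stable under products, restriction and induction. Traces commute with products and restriction, and they have the following properties.
\begin{enumerate}
\item\label{it:add} Let $g$ be a proper endomorphism of $Y$ mapping a closed invariant subvariety $Y'$ to itself. Then $g$ is a partial endomorphism of $U=Y\setminus Y'$ with domain $g^{-1}(U)$. If two of $Y,Y',U$ are dualisable, then so is the third, and $\tr_P(g|Y)=\tr_P(g|Y')+\tr_P(g|U)$.
\item\label{it:cyc} If $g$ permutes the dualisable factors of $Y_1\times\dots\times Y_r$ cyclically, by proper equivariant maps, then $\tr_P(g)=\tr_P(g^r|Y_1)$.
\item\label{it:comp} Let $h\colon Y\to S$ be an equivariant map from a dualisable variety to a finite étale scheme. If a partial endomorphism $g$ covers an equivariant map $s\colon S\to S$, then $\tr_P(g)$ is the image under $\Tr_{\Fix(s)}$ of the fibrewise trace of $g$. In particular $\tr_P(s)=[\Fix(s)]$, and if $S$ is a finite $P$-set, then
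\[
  \tr_P(g)=\sum_{x\in\Fix(s)/P}\Ind_{P_x}^P\tr_{P_x}(g|Y_x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions on products and restriction, and (\ref{it:cyc}), follow from the Künneth formula and hold for traces in any symmetric monoidal category. Part (\ref{it:add}) is the additivity of traces \cite{May,GPS} for the endomorphism $g^*$ of the cofibre sequence $C(U)\to C(Y)\to C(Y')$.

Let $\nu\colon S\to\Spec k$ be the structure map and $E=h_!1$. Then $C(Y)=\nu_*E$, and $E$ is a summand of $\nu^*C(Y)$. If $E$ is dualisable, duality data for $\nu_*E$ are obtained from those of $E$ by including, and projecting onto, the summand of $\nu_*E\otimes\nu_*E^\vee$ belonging to the diagonal of $S\times S$. This proves stability under induction. The map $g^*\otimes1$ moves the coevaluation into the summand belonging to the graph of $s$. The graph meets the diagonal in $\Fix(s)$, which gives (\ref{it:comp}).
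\end{proof}

For $Q\subset P$ and a $Q$-variety $Y$, let $\Pi Y=\Map_Q(P,Y)$ be the coinduced $P$-variety. It is a product of $[P:Q]$ copies of $Y$.

\begin{lemma}\label{lem:norm}
There is a multiplicative map $N\colon A^Q\to A^P$ with the following property. If $g$ is a proper endomorphism of a dualisable $Q$-variety $Y$, then $\Pi Y$ is dualisable and $\tr_P(\Pi g)=N(\tr_Q(g))$.
\end{lemma}

\begin{proof}
Norm functors along finite étale maps of quotient stacks are constructed in \cite[Section~3]{Bac}. They are symmetric monoidal, preserve sifted colimits, commute with base change, and turn disjoint unions of covers into tensor products. On smooth quasi-affine schemes they are given by Weil restriction. Pull back along the evaluation $\Pi Y\to Y$ and take the norm along $[\Pi Y/Q]\to[\Pi Y/P]$. This gives functors
\[
  N\colon\SH^Q(Y)\to\SH^P(\Pi Y)\qquad\text{with}\qquad Nh^*\simeq(\Pi h)^*N.
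\]
They descend to the $2$-local categories. Indeed, for odd $c>0$, the element $N(c)$ is the class of a $P$-set of odd cardinality. This is a unit because the Burnside ring of $P$, localised at $2$, is a local ring.

We show that $N$ commutes with $h_!$, following \cite[Section~5]{BH}. Consider the mates $\alpha_h\colon(\Pi h)_\#N\to Nh_\#$, for $h$ smooth, and $\beta_h\colon Nh_*\to(\Pi h)_*N$. If $h$ is smooth and quasi-affine, then $\alpha_h$ is an equivalence on desuspensions of smooth quasi-affine schemes. These generate under sifted colimits, so $\alpha_h$ is an equivalence. Jouanolou's device extends this to projective bundles $h$.

Let $i\colon Y'\to Y$ be a closed immersion. Stratify $\Pi Y\setminus\Pi Y'$ according to which coordinates lie in $Y'$. On each stratum, $Ni_*E$ is a tensor product in which one factor is a norm of $0$, so it vanishes. By localisation, we may test $\beta_i$ after applying $(\Pi i)^*$, and there it is the identity of $NE$. Thus $\beta_i$ is an equivalence.

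Let $p\colon\PP\to\Spec k$ be the projective space of a representation, with diagonal $\delta$ and projections $\pi_1,\pi_2\colon\PP\times\PP\to\PP$. The exchange map $\Ex\colon p_\#\pi_{2*}\to p_*\pi_{1\#}$ is an equivalence \cite{Hoy17}, and likewise for $\Pi\PP$. We have
\[
  \beta_p\circ N(\Ex)\circ\alpha_p=\alpha_{\pi_1}\circ\Ex\circ\beta_{\pi_2},
\]
since both sides are adjoint to the counit of $(\pi_2^*,\pi_{2*})$ followed by $\alpha_{\pi_1}$. As $\beta_\delta$ is an equivalence and $\pi_2\delta=\id$, the map $\beta_{\pi_2}$ is an equivalence on objects $\delta_*E$. Hence $\beta_p$ is an equivalence on objects $\pi_{1\#}\delta_*E$. The functor $\pi_{1\#}\delta_*$ is a Thom twist, so every object has this form.

It follows that $\beta_h$ is an equivalence for the structure map of any projective variety. Choosing a compactification of $Y$, we obtain $NC(Y)\simeq C(\Pi Y)$. A proper map extends to suitable compactifications, where its effect on $C(-)$ is a unit of adjunction, and mates respect units. So the equivalence is independent of the compactification and natural for proper maps. Finally, the symmetric monoidal functor $N$ preserves duals and traces.
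\end{proof}

\section{Power Structures and Finite Étale Schemes}

The power structure of Pajwani-Pál is the homomorphism $x\mapsto(1-t)^{-x}=\sum_na_n(x)t^n$ from $\GW(k)$ to $1+t\GW(k)[[t]]$ with
\[
  a_n(\qf u)=\qf{u^n}+\tbinom n2\bigl(\qf2+\qf u-\qf1-\qf{2u}\bigr).
\]
Odd roots exist uniquely in $1+tR[[t]]$, so it extends uniquely to $x\in R$.

\begin{theorem}[Pajwani-Pál \cite{PP}]\label{thm:PP}
The trace forms $\chi(Z)$ of finite étale $k$-schemes generate the group $\GW(k)$, and $\sum_n\chi(\Sym^nZ)t^n=(1-t)^{-\chi(Z)}$.
\end{theorem}

For a proper endomorphism $f$, put $\zeta(f,t)=\sum_nL(\Sym^nf)t^n$. By the Künneth formula, $\zeta$ takes disjoint unions to products.

\begin{lemma}\label{lem:zero}
Let $\alpha$ be an automorphism of a finite étale scheme $Z$, and let $Z_\ell\subset Z$ consist of the geometric points of exact period $\ell$. Then
\[
  \zeta(\alpha,t)=\prod_{\ell\ge1}(1-t^\ell)^{-\chi(Z_\ell/\alpha)}.
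\]
\end{lemma}

\begin{proof}
An invariant multiset of geometric points is a multiset of orbits. Hence $\Fix(\Sym^n\alpha)$ is the disjoint union of the schemes $\prod_\ell\Sym^{j_\ell}(Z_\ell/\alpha)$ with $\sum\ell j_\ell=n$. Apply Lemma~\ref{lem:formal}~(\ref{it:comp}) and Theorem~\ref{thm:PP}.
\end{proof}

\begin{example}\label{ex:iterates}
Let $u$ be a non-square and let $Z$ consist of two copies of $\Spec k(\sqrt u)$. Let $f$ exchange the copies, and let $f'$ act on each by conjugation. Then $L(f^j)=L(f'^j)$ for all $j$. However, $L(\Sym^2f)=\qf2+\qf{2u}$ and $L(\Sym^2f')=2\qf1$ have different discriminants.
\end{example}

\section{The Equivariant Quadratic Lefschetz Number}

\subsection{Construction}

Our aim is to turn elements of $A^P$ into equivariant forms. We recall two results for this purpose.

Let $E$ be a smooth variety. A \emph{framed correspondence} from $\Spec k$ to $E$ consists of a finite subscheme $S\subset\A^n$, an étale neighbourhood $\mathcal U$ of $S$, $n$ equations cutting out $S$ in $\mathcal U$, and a map $\mathcal U\to E$. One identifies it with its suspension, obtained by adding a coordinate and setting it to zero. Addition is disjoint union. Homotopies are families over $\A^1$ in which $S$ is finite over $\A^1$.

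\begin{theorem}[{\cite{GP}, \cite[Section~3.5]{EHKSY1}}]\label{thm:framed}
The group $\pi_0M(E)$ is the $2$-localised group completion of the monoid of homotopy classes of framed correspondences from $\Spec k$ to $E$.
\end{theorem}

A map $Z\to E$ from a finite étale scheme defines a class $\{Z\}\colon1\to M(Z)\to M(E)$, where the first map is the transfer. It is represented by equations with Jacobian $1$, see \cite{EHKSY2}.

\begin{lemma}\label{lem:points}
The classes $\{Z\}$ generate $\pi_0M(E)$ over $\Z_{(2)}$.
\end{lemma}

\begin{proof}
The class of a framed correspondence is the composite
\[
  S^{2n,n}\to\mathcal U/(\mathcal U\setminus S)\to\mathcal U/(\mathcal U\setminus S)\wedge\mathcal U_+\to S^{2n,n}\wedge E_+.
\]
By localisation, the middle map factors stably through $\mathcal U/(\mathcal U\setminus S)\wedge(S_{\mathrm{red}})_+$. So the class comes from $\pi_0M(S_{\mathrm{red}})=\bigoplus_{x\in S}\GW(k(x))\otimes\Z_{(2)}$. This group is generated by trace forms, by Theorem~\ref{thm:PP}.
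\end{proof}

Let $E_n(P)$ be the locus in $k[P]^{\oplus n}$ where $P$ acts freely, and let $BP$ be the colimit of the varieties $E_n(P)/P$. Write $\deg$ for composition with $M(E)\to1$.

\begin{theorem}[{Gepner-Heller \cite[Sections~6 and 7]{GH}}]\label{thm:GH}
\leavevmode
\begin{enumerate}
\item\label{it:adams} If $P$ acts freely on a smooth variety $E$, with quotient map $q$, then $q^!\Inf\colon\pi_0M(E/P)\to\pi_0^PM(E)$ is an isomorphism.
\item For $Q\subset P$, put $W_Q=N_P(Q)/Q$. The composites
\[
  \pi_0M(BW_Q)\xrightarrow{\deg q^!\Inf}A^{W_Q}\xrightarrow{\Inf}A^{N_P(Q)}\xrightarrow{\Ind}A^P
\]
induce an isomorphism $\bigoplus_{(Q)}\pi_0M(BW_Q)\cong A^P$, where the sum is over conjugacy classes of subgroups.
\end{enumerate}
\end{theorem}

The last isomorphism sends $\{Z\}$ to $[P\times_{N_P(Q)}T]$, where $T\to Z$ is the induced $W_Q$-torsor. Every finite étale $P$-scheme is a disjoint union of schemes of this form. By Lemma~\ref{lem:points}, the classes of finite étale $P$-schemes generate $A^P$.

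\begin{proposition}\label{prop:psi}
There is a unique $\Z_{(2)}$-linear map $\psi\colon A^P\to R^P$ with $\psi[Z]=\chi_P(Z)$ for all finite étale $P$-schemes $Z$. It is a ring homomorphism, commutes with restriction and induction, and takes $N$ to tensor induction of forms.
\end{proposition}

\begin{proof}
Let $W=W_Q$ and consider a framed correspondence to $E_n(W)/W$ with support $S$. Its equations define the residue functional $\eta\colon\OO(S)\to k$ of Scheja-Storch \cite{SS}. If $T\to S$ is the induced torsor, then
\begin{equation}\label{eq:residue}
  (a,b)\mapsto\eta(\Tr_{T/S}(ab))
\end{equation}
is a non-degenerate $W$-invariant form on $\OO(T)$. This construction is additive, is unchanged by suspension, and works in families over $\A^1$. The class of such a family in $\GW^W(k)$ is constant, by Karoubi's homotopy invariance theorem \cite{Kar} for the semisimple ring with involution $k[W]$. Theorem~\ref{thm:framed} therefore gives a map $\pi_0M(BW)\to R^W$. Inflating, inducing to $P$ and summing over $(Q)$ defines $\psi$.

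For equations with Jacobian $1$, the functional $\eta$ is the trace. Hence $\psi[Z]=\chi_P(Z)$. Uniqueness and the compatibility with products, restriction and induction are checked on these generators.

Both $N$ and tensor induction, which we also denote by $N$, satisfy the addition formula
\[
  N(x+y)=\sum_S\Ind_{P_S}^P\bigl(N_S(x)\,N_{S^c}(y)\bigr).
\]
Here $S$ runs over representatives of the $P$-orbits of subsets of $P/Q$, and $N_S$ is the product, over the $P_S$-orbits in $S$, of norms of restrictions. For forms, this is the formula by which tensor induction extends to virtual classes \cite{Tam}, and one localises using that $N(c)$ is a unit for odd $c$. For $A^Q$, it follows from the equivalence $\alpha_h$ in the proof of Lemma~\ref{lem:norm}, with $h$ the fold map of two points. The mixed terms have $P_S\ne P$. By induction on $|P|$, the map $\psi N-N\psi$ is therefore additive. It vanishes on $[Z]$, since the trace form of $\Pi Z$ is the tensor induction of the trace form of $Z$. So it is zero.
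\end{proof}

\begin{definition}
The \emph{equivariant quadratic Lefschetz number} of a partial endomorphism $g$ of a dualisable $P$-variety is $L_P(g)=\psi(\tr_P(g))\in R^P$. An element of $R^P$ is \emph{free} if it is a $\Z_{(2)}$-linear combination of classes $\chi_P(Z)$ with $P$ acting freely on $Z$.
\end{definition}

By Proposition~\ref{prop:psi}, the formulae of Lemmas~\ref{lem:formal} and \ref{lem:norm} carry over to $L_P$.

\subsection{Application to the Lefschetz Numbers of Quotients}\label{sec:quotients}

Let $a\colon U\to E$ be an equivariant map from a dualisable $P$-variety $p\colon U\to\Spec k$ to a smooth $P$-variety. The graph of $a$ gives a map $1_U\to p^*M(E)$. Applying $p_!$, we get
\[
  \gamma\colon C(U)\to C(U)\otimes M(E).
\]
For an endomorphism $u$ of $C(U)$, let $\tau(u)\in\pi_0^PM(E)$ be the partial trace of $\gamma u$ over $C(U)$. For $\omega\in\Hom(M(E),1)=\End(1_E)$, the composite $\omega\circ\tau(u)$ is the trace of $(a^*\omega)\cdot u$. In particular, $\deg\tau(u)$ is the trace of $u$.

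\begin{theorem}\label{thm:quotient}
Let $W$ be a finite group, of any order, with Sylow $2$-subgroup $P$. There are numbers $n_Q\in\Z_{(2)}$, for $Q\subset P$, with the following property. Let $W$ act freely on a variety $U$ which is dualisable as a $P$-variety, and let $g$ be a $W$-equivariant partial endomorphism. Then $L_P(g)$ is free, and
\[
  L(g|U/W)=\sum_{Q\subset P}n_Q\qf{|Q|}\,\beta^Q,\qquad\text{where}\quad\beta=\sum_\sigma\Ind_{P_\sigma}^PL_{P_\sigma}(\sigma g).
\]
Here $\sigma$ runs over $W$ modulo conjugation by $P$, and $P_\sigma$ is the centraliser of $\sigma$ in $P$.
\end{theorem}

\begin{proof}
An immersion $U\subset\PP^d$ gives an equivariant immersion of $U$ into $(\PP^d)^W$. It lands in the open subset $E$ where $W$ acts freely. By Theorem~\ref{thm:GH}~(\ref{it:adams}) and Lemma~\ref{lem:points}, the element $\tr_P(g)=\deg\tau(g^*)$ is a combination of classes of finite étale $P$-schemes mapping to $E$. So $L_P(g)$ is free.

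Mark quotients by $W$ with a bar, and write $q$ for both quotient maps. We regard these as finite étale maps of $P$-varieties, with trivial action on $\bar U$ and $\bar E$. Then
\[
  (1\otimes q^!)\circ\bar\gamma=(q_*\otimes1)\circ\gamma\circ q^*\colon\quad C(\bar U)\to C(\bar U)\otimes M(E).
\]
Indeed, both sides arise by applying $\bar p_!$ to the map $1_{\bar U}\to q_\#1_U\to\bar p^*M(E)$ given by the transfer and by $(q,a)\colon U\to\bar U\times E$. For the left side, this is base change for transfers, as $U=\bar U\times_{\bar E}E$. The cyclic invariance of partial traces now gives
\begin{equation}\label{eq:transfer}
  q^!\Inf\tau(\bar g^*)=\tau(q^*\bar g^*q_*)=\tau(g^*q^*q_*).
\end{equation}
We have $U\times_{\bar U}U=W\times U$, where $P$ acts on $W$ by conjugation. By base change, $q^*q_*$ is the transfer, along the $P$-set $W$, of the family of endomorphisms $\sigma^*$ of $C(U)$. The trace of a transfer is the transfer of the trace. So $\psi\circ\deg$ sends the right side of \eqref{eq:transfer} to $\beta$.

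By Lemma~\ref{lem:points}, we can write $\tau(\bar g^*)=\sum_ic_i\{Z_i\}$ in $\pi_0M(\bar E)$. Put $T_i=Z_i\times_{\bar E}E$. Taking degrees here and in \eqref{eq:transfer}, we obtain
\[
  L(\bar g)=\sum_ic_i\,\chi(T_i/W)\qquad\text{and}\qquad\beta=\sum_ic_i\,\chi_P(T_i).
\]
Since $\chi_P(T_i)^Q=\qf{|Q|}\chi(T_i/Q)$, it remains to find numbers $n_Q$ with $\chi(T/W)=\sum_Qn_Q\chi(T/Q)$ for every $W$-torsor $T$ over a finite extension $K$ of $k$.

Let $x=[W/P]$ in the $2$-localised Burnside ring of $W$. Its restriction to $P$ is a unit in a finite $\Z_{(2)}$-algebra. So some polynomial $y$ in $x$ without constant term restricts to $1$. Then $x(y-1)=0$ by the projection formula, and $y$ has the form $\sum_{Q\subset P}n_Q[W/Q]$. Sending a $W$-set $S$ to the trace form of $(T\times S)/W$ over $K$ is a ring homomorphism to $\GW(K)\otimes\Z_{(2)}$. This ring is local, being a quotient of $\Z_{(2)}[K^\times/K^{\times2}]$. The image of $x$ has odd rank, so it is a unit. Hence $y$ maps to $1$, and transferring from $K$ to $k$ gives the required identity.
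\end{proof}

\section{The Lefschetz Numbers of Symmetric Powers}

Let $f$ be a proper endomorphism of a variety $X$. For a finite set $T$, the map $f$ acts coordinatewise on $X^T$, and a permutation $\sigma$ of $T$ acts by $(\sigma x)_i=x_{\sigma^{-1}i}$. If $Q$ acts on $T$, then $X^T$ is a product of coinduced varieties, so it is dualisable by Lemma~\ref{lem:norm}. The Fuller map is $\phi_\ell=\sigma f$, where $T=\Z/\ell$ and $\sigma(i)=i+1$.

\begin{definition}
For $m$ a power of two, let $\Theta_m(f)=L_{C_m}(\phi_m)$, where $C_m$ is generated by $\sigma$. Put
\[
  \Delta_m(f)=\Theta_m(f)-\Inf\Theta_{m/2}(f),\qquad d_m(f)=\qf m\,\Delta_m(f)^{C_m},
\]
with $\Theta_{1/2}=0$. For odd $r$, put $d_{mr}(f)=\frac1r\sum_{s\mid r}\mu(r/s)\,d_m(f^s)$.
\end{definition}

\begin{lemma}\label{lem:fuller}
Let $m$ be a power of two.
\begin{enumerate}
\item\label{it:res} Let $r\ge1$, and let $C_m$ act on $X^{rm}$ through $\sigma^r$. Then $L_{C_m}(\phi_{rm})=\Theta_m(f^r)$.
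\item\label{it:free} The class $\Delta_m(f)$ is free.
\item\label{it:sciss} If $Y\subset X$ is closed and $f^{-1}(Y)=Y$, then $\Theta_m(f)=\Theta_m(f|Y)+\Theta_m(f|X\setminus Y)$.
\item\label{it:etale} If $X$ is finite étale, then $\Delta_m(f)$ is the trace form of the scheme of points of exact period $m$, with $\sigma$ acting as $f^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (\ref{it:res}), group the coordinates by their residue modulo $r$ and apply Lemma~\ref{lem:formal}~(\ref{it:cyc}). For (\ref{it:free}) with $m\ge2$, the locus in $X^m$ fixed by $C_2$ is $X^{m/2}$, and $C_m$ acts freely on the complement. By Lemma~\ref{lem:formal}~(\ref{it:add}), $\Delta_m(f)$ is the Lefschetz number of $\phi_m$ on this complement, so Theorem~\ref{thm:quotient} applies. For $m=1$, use Theorem~\ref{thm:PP}.

For (\ref{it:sciss}), filter $X^m$ by the number of coordinates in $Y$. The graded pieces are disjoint unions of varieties $Y^S\times(X\setminus Y)^{S^c}$ with $S\subset\Z/m$. Only $S=\emptyset$ and $S=\Z/m$ are fixed by $\sigma$, so the claim follows from Lemma~\ref{lem:formal}. Part (\ref{it:etale}) follows from Lemma~\ref{lem:formal}~(\ref{it:comp}), since $\Fix(\phi_m)\cong\Fix(f^m)$.
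\end{proof}

\begin{theorem}\label{thm:comparison}
Let $f$ and $f'$ be proper endomorphisms of varieties $X$ and $X'$. Suppose that $\Theta_m(f^r)=\Theta_m(f'^r)$ whenever $m$ is a power of two, $r$ is odd and $mr\le n$. Then $L(f|X^n/G)=L(f'|X'^n/G)$ for every subgroup $G\subset S_n$.
\end{theorem}

\begin{proof}
Call a quantity \emph{determined} if it has the same value for $(X,f)$ and $(X',f')$. Let $Q$ act on a set $T$ with $|T|\le n$, and let $\sigma$ be a permutation of $T$ commuting with $Q$.

We first show that $L_Q(\sigma f|X^T)$ is determined. By multiplicativity, we may assume that $Q\times\langle\sigma\rangle$ acts transitively. Let $T_0$ be a cycle of $\sigma$, of length $mr$ with $m$ a power of two and $r$ odd, and let $Q_0\subset Q$ be its stabiliser. Then $(X^T,\sigma f)$ is coinduced from the $Q_0$-variety $(X^{T_0},\phi_{mr})$. The $2$-group $Q_0$ acts on $T_0$ by powers of $\sigma$, hence through a homomorphism $Q_0\to C_m$. By Lemmas~\ref{lem:norm} and \ref{lem:fuller}~(\ref{it:res}), the class in question is the tensor induction of the restriction of $\Theta_m(f^r)$.

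Next, let $\Conf_T\subset X^T$ be the locus of pairwise distinct coordinates. We show by induction on $|T|$, for all $Q$ and $\sigma$, that $\Conf_T$ is dualisable and that $L_Q(\sigma f|\Conf_T)$ is determined. The loci of points with at most $j$ distinct coordinates form a filtration of $X^T$ by closed subsets, stable under $f$ and all permutations. Its graded pieces are
\[
  U_j=\coprod_\pi\Conf_{T/\pi},
\]
where $\pi$ runs over the partitions of $T$ into $j$ blocks. For $j<|T|$, the variety $U_j$ is dualisable by induction. The partial endomorphism $\sigma f$ of $U_j$ covers the action of $\sigma$ on partitions, so Lemma~\ref{lem:formal}~(\ref{it:comp}) gives
\[
  L_Q(\sigma f|U_j)=\sum_\pi\Ind_{Q_\pi}^QL_{Q_\pi}(\sigma f|\Conf_{T/\pi}),
\]
summed over the $Q$-orbits of $\sigma$-invariant partitions. This is determined by induction. The claim for the remaining piece $\Conf_T$ follows from Lemma~\ref{lem:formal}~(\ref{it:add}) and the first step.

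Any group $W$ of permutations of $T$ acts freely on $\Conf_T$. By the second step and Theorem~\ref{thm:quotient}, the number $L(f|\Conf_T/W)$ is determined.

Finally, take $T=\{1,\dots,n\}$ and filter $X^n/G$ by the images of the above closed subsets. The $j$-th graded piece receives a universal homeomorphism from
\[
  U_j/G=\coprod_{\pi\bmod G}\Conf_{T/\pi}/W_\pi,
\]
where $W_\pi$ is the group of permutations of $T/\pi$ induced by the stabiliser of $\pi$. Universal homeomorphisms induce equivalences on $C(-)$ by \cite{EK}, as the exponential characteristic is inverted. We conclude by Lemma~\ref{lem:formal}~(\ref{it:add}).
\end{proof}

\begin{theorem}\label{thm:main}
For every proper endomorphism $f$ of a variety $X$, we have in $R[[t]]$
\[
  \sum_{n\ge0}L(\Sym^nf)\,t^n=\prod_{\ell\ge1}(1-t^\ell)^{-d_\ell(f)}.
\]
\end{theorem}

\begin{proof}
Fix $n$. Throughout, $m$ denotes a power of two and $r,s$ denote odd numbers. By induction on $r$, choose formal $\Z_{(2)}$-linear combinations $Y_{m,r}$ of finite étale schemes with an automorphism $\rho$, all of whose geometric orbits have length $m$, such that
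\begin{equation}\label{eq:model}
  \Delta_m(f^r)=\sum_{s\mid r}s\cdot\Delta_m(\rho^r|Y_{m,s}).
\end{equation}
This is possible by Lemma~\ref{lem:fuller}~(\ref{it:free}) and (\ref{it:etale}), because $r$ is invertible both in $\Z_{(2)}$ and modulo $m$. Taking invariants in \eqref{eq:model} gives $d_m(f^r)=\sum_{s\mid r}s\,\chi(Y_{m,s}/\rho)$. By Möbius inversion, $\chi(Y_{m,r}/\rho)=d_{mr}(f)$.

Consider the formal combination
\[
  Z=\sum_{ms\le n}Y_{m,s}\times\Z/s,\qquad\alpha(y,i)=(\rho y,i+1).
\]
The points of the term indexed by $(m,s)$ have exact period $ms$, and their scheme of orbits is $Y_{m,s}/\rho$. The points of exact period $m$ under $\alpha^r$ are those in the terms $(m,s)$ with $s\mid r$. Hence \eqref{eq:model} says that $\Delta_m(\alpha^r)=\Delta_m(f^r)$ for $mr\le n$. The same then holds for $\Theta_m$.

Choose an odd integer $c>0$ such that $cZ=Z^+-Z^-$ for actual finite étale schemes $Z^\pm$, with automorphisms $\alpha^\pm$. By Lemma~\ref{lem:fuller}~(\ref{it:sciss}), Theorem~\ref{thm:comparison} applies to $Z^+$ and the disjoint union of $Z^-$ with $c$ copies of $X$. Together with Lemma~\ref{lem:zero}, it yields
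\[
  \zeta(f,t)^c\equiv\frac{\zeta(\alpha^+,t)}{\zeta(\alpha^-,t)}=\prod_{\ell\le n}(1-t^\ell)^{-c\,d_\ell(f)}\pmod{t^{n+1}}.
\]
Take $c$-th roots, which are unique, and let $n$ grow.
\end{proof}

\begin{rem}
The coefficient of $t^n$ on the right is $d_n(f)$ plus terms built from earlier exponents. Hence all $d_\ell(f)$ lie in $\GW(k)$ in characteristic zero, and in $\GW(k)[1/p]$ in characteristic $p$.
\end{rem}

\section{Explicit Computation of the Exponents}

Throughout this section, $m\ge2$ is a power of two and $D_m=L(f^m)-L(f^{m/2})$. By Lemma~\ref{lem:fuller}~(\ref{it:res}), forgetting the action takes $\Delta_m(f)$ to $D_m$. Since $\Delta_m(f)$ is free, its underlying virtual representation is $\rank(D_m)/m$ times the regular one. In particular $\rank d_m(f)=\rank(D_m)/m$, so only the class of $d_m(f)$ modulo $H$ has to be found.

\begin{proposition}\label{prop:kummer}
Suppose that $k$ contains the $m$-th roots of unity. Let $\phi'$ be the twist of $\phi_m$ by the $C_m$-torsor $k(s^{1/m})/k(s)$. Then $L(\phi')\equiv\Theta_m(f)^{C_m}+\qf s B$ modulo $H$, for some $B\in R$. This determines $\Theta_m(f)^{C_m}$ modulo $H$.
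\end{proposition}

\begin{proof}
Twisting is induced by a symmetric monoidal functor $\SH^{C_m}(k)\to\SH(k(s))$. So it suffices to compare both sides on the generators $[Z]$ of $A^{C_m}$, where $Z$ is a $C_e$-torsor over a finite extension $K$ of $k$ and $e\mid m$. We have $\chi_{C_m}(Z)^{C_m}=\Tr_{K/k}\qf e$. By Kummer theory, the twist of $Z$ is given by $y^e=us$ over $K(s)$, for some $u\in K^\times$. Its trace form over $K(s)$ is $\qf e+\qf{eus}$ modulo $H$ if $e>1$, and $\qf1$ if $e=1$. For the last assertion, take the first residue at $s=0$.
\end{proof}

\subsection{Local Terms}

An automorphism $A$ of an equivariant vector bundle on $F$ acts on its Thom spectrum, and so defines a unit $\qf A\in\End(1_F)$.

\begin{lemma}\label{lem:hoyois}
Let $g$ be an equivariant endomorphism of a smooth, projective $P$-variety $Y$. Suppose that $F=\Fix(g)$ is smooth and that $A=1-dg$ is invertible on its normal bundle $V$. Then $\tr_P(g)$ is the trace of $\qf A$ on $C(F)$.
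\end{lemma}

\begin{proof}
For trivial $P$ this is \cite[Theorem~1.3]{Hoy14}, and we follow the same argument. By Atiyah duality \cite{Hoy17}, $\tr_P(g)$ is the degree of the pullback along $(g,\id)$ of the Thom class of the diagonal of $Y\times Y$. Now $(g,\id)$ is a morphism of smooth closed pairs $(Y,F)\to(Y\times Y,Y)$, which induces $1-dg\colon V\to TY|_F$ on normal bundles. By the naturality of homotopy purity \cite[Theorem~3.23]{Hoy17}, the pullback is the induced map of Thom spectra over $F$.

The image of $1-dg$ splits $TY|_F$ as $TF\oplus V$, and our map is $(0,A)$. Purity is compatible with composition, since the double deformation space used to prove this is equivariant. So $\tr_P(g)$ is the degree of $\qf A$ times the Euler class of $TF$. Atiyah duality for $F$ gives the same expression for the trace of $\qf A$ on $C(F)$.
\end{proof}

For an invariant unit $u$ on a finite étale $P$-scheme $Z$, let $\chi_P(Z,u)\in R^P$ be the form $(a,b)\mapsto\Tr_{Z/k}(uab)$.

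\begin{lemma}\label{lem:cubic}
Let $Z$ be a finite étale $C_m$-scheme on which $C_2$ acts trivially. Let $V=V^+\oplus V^-$ be an equivariant vector bundle, decomposed into the eigenbundles of $C_2$, with an equivariant automorphism $A=A^+\oplus A^-$. Suppose that there is an equivariant homogeneous cubic map $\kappa\colon V^-\to V^-$ over $Z$ which vanishes only on the zero section. Then
\[
  \psi\Tr_Z\bigl(\qf A-\qf{A^+}\bigr)=\chi_{C_m}(Z,\det A)-\chi_{C_m}(Z,\det A^+).
\]
\end{lemma}

\begin{proof}
An invariant vector field on $V$ with finite zero scheme $D$ has two invariants. Its \emph{index} in $A^{C_m}$ is the degree of the pullback of the Thom class of the tangent bundle, a class supported on $D$. Its \emph{residue form} in $R^{C_m}$ is the Scheja-Storch form on $\OO(D)$. Both are sums over the orbits of zeros. Both are constant in families whose zero scheme is finite over $\A^1$, by homotopy invariance and by Karoubi's theorem respectively.

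At zeros in $E=V\setminus V^+$, the map $\psi$ takes the index to the residue form. Indeed, $C_m$ acts freely on $E$, so the vector field descends to $E/C_m$. Its localised Euler class in $\pi_0M(E/C_m)$ is the framed correspondence whose equations are its components in local coordinates \cite{EHKSY2}. The index is the image of this class under $\deg q^!\Inf$. So $\psi$ takes the index to the form \eqref{eq:residue}, which is the residue form upstairs.

Now consider, for $s\in\A^1$, the vector fields
\[
  v_s(x^+,x^-)=\bigl(A^+x^+,\ (1-s)x^-+sA^-x^-+\kappa(x^-)\bigr).
\]
Their zero scheme lies in $V^-$ and has no points at infinity, so it is finite over $\A^1$. For $s=0$ and $s=1$, the zero section is a non-degenerate zero, and all other zeros lie in $E$. The zero section has index $\Tr_Z\qf{A^+}$ and residue form $\chi_{C_m}(Z,\det A^+)$ for $s=0$. It has index $\Tr_Z\qf A$ and residue form $\chi_{C_m}(Z,\det A)$ for $s=1$. Comparing the two values of $s$ proves the lemma.
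\end{proof}

The map $\kappa$ exists whenever $Z$ maps equivariantly to $X^m$, with $X$ smooth, and $V^-$ is the $(-1)$-eigenbundle in the pullback of $T(X^m)$. To see this, choose a basis for the pullback of $TX$ along the first projection, transport it to the other summands by $C_m$, and cube each coordinate.

\begin{theorem}\label{thm:local}
Let $X$ be smooth and projective, and suppose that $F=\Fix(f^m)$ is étale. Let $\sigma$ act on $F$ as $f^{-1}$. Then
\[
  \Theta_m(f)=\chi_{C_m}\bigl(F,\det(1-df^m)\bigr).
\]
\end{theorem}

\begin{proof}
We use induction on $m$, the statement for $m=1$ being Hoyois' trace formula. The fixed scheme of $\phi_m$ is $F$. The map $A=1-d\phi_m$ on $T(X^m)|_F$ has determinant $\det(1-df^m)$, which is a unit. Over $F'=\Fix(f^{m/2})$, we have $A^+=1-d\phi_{m/2}$. Lemma~\ref{lem:hoyois} gives
\[
  \Delta_m(f)=\psi\Tr_{F\setminus F'}\qf A+\psi\Tr_{F'}\bigl(\qf A-\qf{A^+}\bigr).
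\]
The action on $F\setminus F'$ is free, so there $\qf A$ is the pullback of the form $\qf{\det A}$ on the quotient. Writing this form as a combination of trace forms, we see that the first term is $\chi_{C_m}(F\setminus F',\det A)$. Lemma~\ref{lem:cubic} computes the second term. Adding $\Inf\Theta_{m/2}(f)=\chi_{C_m}(F',\det A^+)$ gives the result.
\end{proof}

\begin{example}
Let $f(z)=\lambda z$ on $\PP^1$, where $\lambda\in k^\times$ is not a root of unity. Then $\Theta_m(f)=\qf{1-\lambda^m}+\qf{1-\lambda^{-m}}=\qf1+\qf{-\lambda^m}$, with trivial action. Hence $d_1=\qf1+\qf{-\lambda}$ and $d_2=\qf{2\lambda}-\qf2$, and all other exponents vanish. Note that $d_2$ can be non-zero although $f$ has no orbit of length two. The coefficient of $t^2$ in Theorem~\ref{thm:main} is $\qf1+\qf{-\lambda}+\qf\lambda$, as one also finds from the three cells of $\Sym^2\PP^1=\PP^2$.
\end{example}

\subsection{Iterates and Automorphisms of Odd Order}

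Call an integer $b\ge1$ \emph{admissible} if no primitive $2^{b+1}$-th root of unity is conjugate over $k$ to its inverse. If $-1$ is a square in $k$, then $b=1$ is admissible. In characteristic $p$, the $2$-adic valuation $b$ of $p+1$ is admissible. Indeed, $p^j\equiv-1$ modulo $2^{b+1}$ would force $j$ to be odd, and then $p^j+1$ has valuation $b$.

\begin{theorem}\label{thm:iterates}
Let $X$ be any variety. Suppose that $f$ is an automorphism of odd order, or that $f=g^{2^b}$ for a proper endomorphism $g$ and an admissible $b$. Then
\[
  d_m(f)=\qf mD_m-\frac{m-1}{2m}\rank(D_m)\cdot H.
\]
Moreover, if $D_m=0$, then $\Delta_m(f)=0$.
\end{theorem}

\begin{proof}
We claim that
\begin{equation}\label{eq:shape}
  \Delta_m(f)=\beta+H(V),
\end{equation}
where $\beta\in R$ has trivial action and $V$ is a $\Z_{(2)}$-linear combination of non-trivial irreducible representations.

First let $f=g^{2^b}$ and put $m'=2^bm$. By Lemma~\ref{lem:fuller}~(\ref{it:res}), the class $\Delta_m(f)$ is the restriction of $\Delta_{m'}(g)$ to $C_m$. Take any $C_{m'}$-equivariant form and let $\sigma$ generate $C_{m'}$. The orthogonal complement of the $C_m$-invariants is the sum of the spaces $\ker h(\sigma)$, where $h$ runs over the irreducible factors of $(x^{m'}-1)/(x^{2^b}-1)$. Such a space pairs non-trivially only with the one for the reciprocal polynomial. The roots of $h$ have order at least $2^{b+1}$, so by admissibility no $h$ is its own reciprocal. The complement is therefore hyperbolic, which proves \eqref{eq:shape}.

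Now let $f$ have odd order. In positive characteristic we are in the previous case, with $g$ a power of $f$. In characteristic zero, Lemma~\ref{lem:fuller}~(\ref{it:sciss}) and equivariant resolution of singularities reduce \eqref{eq:shape} to the case where $X$ is smooth and projective. Then $\phi_m$ and $\phi_{m/2}$ have finite order and the same smooth fixed scheme $F=\Fix(f)$, on which $C_m$ acts trivially. Let $A=1-d\phi_m$ on the normal bundle of $F$ in $X^m$. By Lemma~\ref{lem:hoyois}, $\Delta_m(f)$ is the image under $\psi$ of the trace of $\qf A-\qf{A^+}$ on $C(F)$. Apply the construction of Section~\ref{sec:quotients} with $U=E=F$. The class $\tau(\id)$ is inflated from $\pi_0M(F)$, so it equals $\sum_ic_i\{Z_i\}$ for finite étale schemes $Z_i$ with trivial action. Hence
\[
  \Delta_m(f)=\sum_ic_i\,\psi\Tr_{Z_i}\bigl(\qf A-\qf{A^+}\bigr).
\]
By Lemma~\ref{lem:cubic}, this class has trivial action. So \eqref{eq:shape} holds with $V=0$.

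Taking invariants in \eqref{eq:shape} gives $\beta=\qf md_m(f)$, and forgetting the action gives $D_m=\beta+\dim(V)H$. Comparing underlying representations gives
\[
  V+V^\vee=\frac{\rank D_m}{m}\,\bigl(k[C_m]-k\bigr).
\]
The formula for $d_m(f)$ follows. If $D_m=0$, then $V+V^\vee=0$, so $V$ is a combination of differences $S-S^\vee$. Thus $H(V)=0$, and then $\beta=0$.
\end{proof}

\section{Comparison with the Power Structure Prediction}

\begin{theorem}\label{thm:identity}
Let $X$ and $X'$ be varieties over $k$, and let $n\ge0$.
\begin{enumerate}
\item We have $\chi_c(\Sym^nX)=a_n(\chi_c(X))$ in $\GW(k)$.
\item If $\chi_c(X)=\chi_c(X')$, then $\chi_c(X^n/G)=\chi_c(X'^n/G)$ for every $G\subset S_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The identity has odd order and satisfies $D_m=0$. By Theorem~\ref{thm:iterates}, $\Delta_m(\id)=0$ for all $m\ge2$, so $\Theta_m(\id)$ is $\chi_c(X)$ with the trivial action. Hence $d_1(\id)=\chi_c(X)$ and $d_\ell(\id)=0$ for $\ell>1$. Theorems~\ref{thm:main} and \ref{thm:comparison} give the two assertions in $R$, and $\GW(k)$ embeds in $R$.
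\end{proof}

For example, comparing $\A^2$ with a point gives $\chi_c((\A^2)^n/G)=\qf1$ for every $G\subset S_n$, also when the characteristic divides $|G|$.

\begin{rem}
Two questions remain open here. We do not know whether $\zeta(f,t)$ is always a rational function over $R$, as it is in topology. Nor do we describe $\Theta_m(f)$ by coherent duality when $X$ is smooth and projective and $\Fix(f^m)$ is arbitrary. That would call for an equivariant Gauß-Bonnet theorem of the kind proposed in \cite{Bro}.
\end{rem}

\end{document}
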